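# A Simple Sweep for the Geodesic Voronoi Diagram of Points in a Simple Polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $m$ point sites in a simple polygon with $n$ vertices, the *geodesic Voronoi diagram* assigns each point of the polygon to the site it can reach by the shortest path. Liu proved that the diagram can be built in $O(n+m(\log m+\log^2 n))$ time. We give a simpler proof. For $m>n$ the bound was already known from work of Papadopoulou and Lee, so the issue is the case $m\le n$. There we run Fortune's algorithm with a geodesic circle that grows from a polygon vertex. The sweep keeps one list of sites and has only the two event types of the planar algorithm. Its main tool is an $O(\log n)$-time operation that intersects a bisector with a shortest path leaving one of its two sites.

## 1 Introduction

Inside a simple polygon with $n$ vertices, the *geodesic distance* between two points is the length of the shortest path that joins them without leaving the polygon. The *geodesic Voronoi diagram* of $m$ sites has one *cell* per site, formed by the points to which that site is nearest. Two cells meet along a *Voronoi edge*, whose ends are *Voronoi vertices*. The *augmented* diagram also cuts each cell into *subcells*, according to the last turn of the shortest path from the site.

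The augmented diagram has size $O(n+m)$, and building it requires $\Omega(n+m\log m)$ time. Aronov [1] established its basic geometry and gave an $O((n+m)\log(n+m)\log n)$-time algorithm. Papadopoulou and Lee [17] achieved $O((n+m)\log(n+m))$, which is optimal for $m\ge n$. They pass wavefronts up and down a triangulation and merge the two resulting subdivisions.

With fewer sites, the difficulty is to avoid paying a logarithm for each polygon vertex. Oh and Ahn [14] did so in $O(n+m\log m\log^2 n)$ time. They sweep the polygon with a moving shortest path, and they compute each Voronoi vertex by an $O(\log^2 n)$-time procedure.

Liu [12] proved the bound $O(n+m(\log m+\log^2 n))$. His algorithm combines the framework of Papadopoulou and Lee with the procedure of Oh and Ahn. It uses two-level search trees, lazily updated edges, eight wavefront operations and an amortized analysis. Oh [13] later reached the optimal $O(n+m\log m)$.

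Recently, Brewer and Wang [3] obtained Liu's bound for additively weighted sites, in a long study of implicitly represented diagrams. They adapt Fortune's algorithm [7] to a geodesic circle that is centered at a polygon vertex and *shrinks* from infinite radius to zero. Theirs is the work closest to ours.

### 1.1 Our contribution

We give a short proof of Liu's theorem by letting the circle *grow*. The region swept on behalf of a site is then a geodesic ellipse with one focus at the center of the circle. We describe it by a continuous function on the whole polygon boundary. Any two of these functions cross exactly twice, like the parabolas of Fortune's algorithm, and the wavefront is their upper envelope.

The wavefront is therefore a single list that never splits or merges. A Voronoi edge that reaches the boundary just stops there, without an event. We need no intermediate subdivisions and no amortization.

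To insert a site, we compare functions at one argument and never compute a breakpoint of the envelope. Each comparison takes $O(\log n)$ time by the *Cross* operation of Section 5.1. A binary search over Cross operations also yields Voronoi vertices, so the procedure of Oh and Ahn is not needed.

The algorithm is deterministic and takes $O(n+m\log n\,(\log m+\log n))$ time. This is Liu's bound whenever $m$ is polynomial in $n$. We quote [17] only for $m>n$, where Liu's bound coincides with theirs. We do not reach Oh's bound or treat weights.

Several ideas are borrowed. Circular sweeps for Voronoi diagrams appear in Dehne and Klein [6] and, for polygons, in [3]. Finding the Voronoi vertices first and drawing the edges afterwards is the plan of [14]. Refining each cell by a linear-time shortest path map comes from [12]. Interleaving two binary searches is in the style of [11, 16], and the boundary search for the ends of a bisector appears in [15].

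Section 2 lists the classical facts we use, and Section 3 outlines the algorithm. Section 4 describes the wavefront, Section 5 gives the operations, and Section 6 builds the diagram.

## 2 Preliminary

### 2.1 Geodesic Voronoi diagrams

Let $P$ be a closed simple polygon with $n$ vertices, and let $S\subset P$ be a set of $m$ sites. We write $\pi(a,b)$ for the shortest path in $P$, $d(a,b)$ for its length, and $|ab|$ for Euclidean distance. The closed cell of a site $s$ is $V(s)$. The *bisector* $b(t,u)$ is the set of points equidistant from $t$ and $u$.

We call $a$ an *anchor* of $x$ with respect to $s$ if $\pi(s,x)$ is $\pi(s,a)$ followed by the segment $ax$. The *shortest path map* (SPM) from $s$ groups the points $x$ by the last vertex of $\pi(s,x)$ before $x$. Cutting each $V(s)$ by the SPM from $s$ gives the augmented diagram $\mathrm{Vor}^*_P(S)$. It has size $O(n+m)$ and $O(m)$ Voronoi vertices [1].

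We work on a real RAM and adopt the general position of [12]. No polygon vertex is equidistant from two sites. Each Voronoi vertex either lies on $\partial P$ and has two nearest sites, or is interior and has three. We use the following facts.

* **(F1)** [1, 18] Shortest paths are unique, vary continuously with their ends, and turn only at polygon vertices. A locally shortest path is shortest. The function $d(a,\cdot)$ is convex along shortest paths. It is continuously differentiable at interior points $x\ne a$, and its gradient $e_a(x)$ is the unit direction in which $\pi(a,x)$ arrives.
* **(F2)** [1, Lemmas 3.22 and 3.28] The bisector $b(t,u)$ is a smooth curve of straight and hyperbolic arcs, and it meets $\partial P$ exactly in its two ends. It separates the points nearer to $t$ from those nearer to $u$. A shortest path leaving $t$ or $u$ meets it at most once.
* **(F3)** [2, Lemma 2.3.5] At most one point is equidistant from three given sites.

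By the triangle inequality, $d(t,\cdot)-d(s,\cdot)$ never increases along a shortest path leaving $s$. In particular, $x\in V(s)$ implies $\pi(s,x)\subset V(s)$.

At an interior point $x$ of $b(t,u)$ we have $e_t\ne e_u$, since otherwise a final stretch of $\pi(t,x)$ would lie on the bisector. Three distinct points of a circle are never collinear. Hence at an interior point equidistant from three sites, the three gradients are not collinear, and the bisectors cross transversally.

### 2.2 Geodesic triangles

For points $s,t,q\in P$, the *junction* $s'$ is the last common point of $\pi(s,t)$ and $\pi(s,q)$. Define $t'$ and $q'$ likewise. Either the three junctions coincide, or the shortest paths between them are the *sides* of a simple polygon $\Delta$ whose only convex corners are $s',t',q'$ [5, 18].

In the second case, put $C=\pi(s',q')$. Every shortest path from $t$ to $C$ passes through $t'$ and then stays in $\Delta$. A *ray of $t$* starts at an inner vertex $a$ of one of the two sides at $t'$ and prolongs the last segment of $\pi(t,a)$. We need two standard properties.

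* **(T1)** The rays of $t$ hit $C$ in the order of their vertices along $s'\dots t'\dots q'$. They cut $C$ into pieces. The points of each piece have a common anchor with respect to $t$, which can be read off from the adjacent rays.
* **(T2)** Let $L$ be the line through an edge of one side. That side lies in one closed half-plane of $L$, and the opposite corner lies in the other. The other two sides are strictly monotone in the direction normal to $L$. Thus $L\cap\Delta$ is a single segment, the *chord* of the edge, with one end on each of those two sides.

Property (T1) is the usual funnel structure [9]. Property (T2) holds because the three corner angles and the turning angles along the sides sum to $\pi$, so a tangent line rolled around $\Delta$ takes each direction once.

### 2.3 Shortest path algorithms

* **(A1)** After $O(n)$ preprocessing, each of the following takes $O(\log n)$ time: locating a point, shooting a ray to $\partial P$, computing a junction, and computing $\pi(a,b)$ with its length. The path is returned as a search tree of height $O(\log n)$ on its edges. A step down the tree takes constant time and gives an edge and its distance from $a$. See [5, 8, 10], and [3, Section 2] for a summary.
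* **(A2)** The SPM from a point in a simple polygon can be computed in linear time [4, 9].

## 3 Overview of the algorithm

The algorithm has three steps.

1. Preprocess $P$ for (A1), in $O(n)$ time.
2. Sweep $P$ once to find the Voronoi vertices and their connections, in $O(m\log n\,(\log m+\log n))$ time (Theorem 10).
3. Draw the Voronoi edges and the subcells, in $O(n+m\log n)$ time (Theorem 11).

**Theorem 1.** *There is a deterministic algorithm that builds $\mathrm{Vor}^*_P(S)$ in $O(n+m(\log m+\log^2 n))$ time.*

*Proof.* If $m\le n$, the three steps take $O(n+m\log^2 n)$ time. If $m>n$, the $O((n+m)\log(n+m))$-time algorithm of [17] takes $O(m\log m)$ time. ∎

## 4 Wavefront structure

Fix a polygon vertex $o$. Order $\partial P$ counterclockwise, as a closed interval that begins and ends at $o$. For a site $s$, put
$$r_s=d(o,s),\qquad F_s(x)=d(o,x)+d(x,s).$$
Then $F_s\ge r_s$, with equality exactly on $\pi(o,s)$. At *time* $r$, the sweep has covered the ellipses $\{F_s\le r\}$.

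The numbers $r_s$ are distinct. We call $t$ *older* than $u$ if $r_t<r_u$, and we let $s_1$ be the oldest site. For $s\neq s_1$ we define two points.

* The point $p_s\in\partial P$ is reached by prolonging the last segment of $\pi(o,s)$. Thus $s\in\pi(o,p_s)$.
* The *birth point* $y_s$ is the last point of $\pi(s,o)$ in $V(s)$. By (F2), it is the only point of that path that lies in both $V(s)$ and another cell.

### 4.1 Tracks and tips

**Lemma 2.** *Let $t$ be older than $u$. Then $b(t,u)$ misses $\pi(o,t)$ and meets $\pi(o,u)$ in exactly one point $y$. The function $F_t=F_u$ increases strictly along $b(t,u)$ in each direction away from $y$.*

*Proof.* The point $o$ is strictly nearer to $t$ than to $u$. Hence so is all of $\pi(o,t)$, whereas $\pi(o,u)$ meets the bisector, exactly once by (F2).

Suppose the derivative of $F_t$ along the bisector vanishes at an interior point $x$. Then $e_o+e_t$ is parallel to the normal $e_t-e_u$. So the points $-e_o,e_t,e_u$ of the unit circle are collinear, and $-e_o$ equals $e_t$ or $e_u$. By (F1), $x$ then lies on $\pi(o,t)$ or $\pi(o,u)$, so $x=y$. The function is therefore strictly monotone on each side of $y$, and $F_u(y)=r_u$ is its minimum. ∎

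For an ordered pair $(t,u)$ of distinct sites, orient $b(t,u)$ so that the side of $t$ is on its right. The *track* $B_{tu}$ is the part from the point $y$ of Lemma 2 to the forward end. Thus $B_{tu}$ and $B_{ut}$ are the two halves of the bisector, and one of them is a single point if $y\in\partial P$. At the end of $B_{tu}$, the boundary $\partial P$ passes from the side of $t$ to the side of $u$.

For $r\ge\max(r_t,r_u)$, the *tip* of $(t,u)$ is the point of $B_{tu}$ where $F_t=r$. If $F_t<r$ on the whole track, the tip is the end of the track, and we call it *parked*. Tips move continuously with $r$. If the tip is $x$, define
$$J_{tu}(r)=\begin{cases}\{x\}&\text{if the tip is parked},\\ \{p\in\partial P: x\in\pi(o,p)\}&\text{otherwise.}\end{cases}$$

This is a nonempty closed interval of $\partial P$. Indeed, $\pi(o,x)$ can be prolonged to the boundary. If $\pi(o,p)$ and $\pi(o,p')$ contain $x$, then the path from $o$ to any boundary point between $p$ and $p'$ meets $\pi(x,p)\cup\pi(x,p')$. By uniqueness, it contains $x$ too.

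Tips and shortest paths vary continuously, and a parked tip is also parked at all nearby times. Hence
$$r_k\to r,\quad p_k\in J_{tu}(r_k),\quad p_k\to p\quad\Longrightarrow\quad p\in J_{tu}(r).\tag{1}$$

Directing the Voronoi edges along their tracks gives two kinds of interior vertex.

**Lemma 3.** *The three sites of an interior Voronoi vertex $c$ can be named $t,s,u$ so that one of the following holds.*

* *(a) The point $c$ is not a birth point. Edges on $B_{ts}$ and $B_{su}$ enter it, and an edge on $B_{tu}$ leaves it.*
* *(b) The point $c$ is $y_s$. An edge on $B_{tu}$ enters it, and edges on $B_{ts}$ and $B_{su}$ leave it.*

*Proof.* The edge between $t$ and $u$ extends from $c$ in a direction $v$ with $\langle e_t,v\rangle=\langle e_u,v\rangle<\langle e_s,v\rangle$. So $-v$ is an outer normal of the side $e_te_u$ of the triangle $e_te_se_u$. The derivative of $F_t$ in direction $v$ is $\langle -e_o-e_t,-v\rangle$. The edge therefore leaves $c$ if $-e_o$ lies strictly beyond that side, and enters $c$ if $-e_o$ lies strictly on its inner side.

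Now $-e_o$ is on the circumcircle of the triangle. If it is not a corner, it lies beyond exactly one side, and $c$ is not a birth point. This is (a).

If $-e_o=e_s$, then $c\in\pi(o,s)$, so $c=y_s$. The edge between $t$ and $u$ enters, and the other two leave by Lemma 2. This is (b). In both cases, the cells to the right and left of each edge give the stated subscripts. ∎

### 4.2 Formal definition

For $p\in\partial P$ and $\ell\ge0$, let $\gamma(p,\ell)$ be the point of $\pi(o,p)$ at distance $\ell$ from $o$, or $p$ itself if $\ell>d(o,p)$. Put
$$G_t(p,\ell)=F_t(\gamma(p,\ell))+2\max\{0,\ell-d(o,p)\}.$$
This is the value $F_t$ would have if the path went on beyond $p$ along a half-line of its own.

As a function of $\ell$, $G_t$ starts at its minimum $r_t$, is convex up to $d(o,p)$, and has slope $2$ afterwards. So it increases strictly once it exceeds $r_t$. For $r>r_t$, there is thus a unique *height* $h_t(p,r)$ with $G_t(p,h_t(p,r))=r$, and it is continuous in $p$.

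At $x=\gamma(p,\ell)$ we have $G_u-G_t=d(u,x)-d(t,x)$. Consequently, for $r>\max(r_t,r_u)$,
$$h_t(p,r)-h_u(p,r)\ \text{ has the sign of }\ d(u,x)-d(t,x),\quad\text{where } x=\gamma(p,h_t(p,r)).\tag{2}$$
A site $u$ with $r_u\ge r$ has $G_u\ge r$, so it is not nearer than $t$ to this point $x$. Hence
$$h_t(p,r)\text{ is a largest height at }p\iff\gamma(p,h_t(p,r))\in V(t).\tag{3}$$

**Lemma 4.** *Let $r_t<r_u<r$. Then $J_{tu}(r)$ lies before $p_u$, and $J_{ut}(r)$ lies after $p_u$. We have $h_u=h_t$ on these two intervals, $h_u>h_t$ between them, and $h_u<h_t$ elsewhere.*

*Proof.* By (2), the heights at $p$ agree in exactly two situations. Either $\pi(o,p)$ contains a bisector point with $F_t=r$, or $p$ is an end of the bisector with $F_t(p)<r$. So they agree exactly on $J_{tu}(r)\cup J_{ut}(r)$.

At $p=o$ we have $h_t=(r-r_t)/2>(r-r_u)/2=h_u$. The triangle inequality gives $G_t(p,\ell)\ge2\ell-r_t$, so $h_t\le(r+r_t)/2$ everywhere. At $p=p_u$ we have $h_u=(r+r_u)/2>h_t$. By continuity, one of the two intervals lies on each side of $p_u$, and the signs are as claimed.

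By (1), $J_{tu}(r)$ cannot change sides as $r$ varies. For large $r$ it is the point where $\partial P$ passes from the side of $t$ to the side of $u$. That point comes first, because $o$ is on the side of $t$. ∎

Call a time *critical* if it is some $r_s$, or if it is $F_s(c)$ for an interior Voronoi vertex $c\in V(s)$. For a noncritical $r>r_{s_1}$, the *wavefront* $W(r)$ is the sequence of sites along the upper envelope of the functions $h_t(\cdot,r)$ with $r_t<r$. It begins and ends with $s_1$.

Call a pair $(t,u)$ *active* if its tip lies in $V(t)\cap V(u)$. At a noncritical time, an active tip has exactly two nearest sites. By (2), (3) and Lemma 4, the envelope has ties exactly on the intervals $J_{tu}(r)$ of the active pairs, and there it passes from $t$ to $u$. Thus **the consecutive pairs of $W(r)$ are the active pairs, in the order of their intervals.**

### 4.3 Events

**Lemma 5.** *Let $r>r_{s_1}$, and let $W$ be the wavefront just before time $r$. At time $r$, the intervals of the consecutive pairs of $W$ are equal or disjoint, and they occur in the order of $W$. The wavefront changes at time $r$ by exactly the following events, which do not interfere with each other.*

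* ***Site event.*** *Suppose $r=r_s$. If $p_s\in J_{tu}(r)$ for a consecutive pair $(t,u)$, then $t,u$ becomes $t,s,u$. Otherwise, the entry $t$ that separates the intervals before $p_s$ from those after $p_s$ becomes $t,s,t$.*
* ***Vertex event.*** *If $t,s,u$ are consecutive and the tips of $(t,s)$ and $(s,u)$ coincide at time $r$, then this entry $s$ is deleted.*

*Proof.* Consider the pairs that are active just before or just after $r$, and group them by their tips at time $r$. These tips lie on the diagram, because cells are closed.

Let $p$ lie in the interval of such a pair at time $r$, and let $t$ be the older site of the pair. The tip is $\gamma(p,h_t(p,r))$, and by (3) this height is the largest at $p$. So $p$ determines the tip. Different groups therefore have disjoint intervals, while the pairs of one group share an interval. By (1), at all times near $r$ each group is contiguous in the wavefront, and the groups appear in the order of these intervals.

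It remains to see how one group changes. Let $x$ be its tip.

Suppose $x$ has exactly two nearest sites. Then their bisector belongs to the diagram near $x$. If the tracks started before time $r$, the group is a single pair by Lemma 4, and that pair stays active. Otherwise $x=y_s$ and $r=r_s$ for the younger site $s$. The group is then empty before $r$, and by Lemma 4 it is $(t,s),(s,t)$ afterwards, where $t$ is the other site.

Suppose $x$ is an interior Voronoi vertex. In case (a) of Lemma 3, the group changes from $(t,s),(s,u)$ to $(t,u)$. In case (b), we have $x=y_s$ and $r=r_s$, and the group changes from $(t,u)$ to $(t,s),(s,u)$. The order inside these groups is forced, since neighboring pairs share a site.

Case (a) is the only one with two pairs before time $r$, and it gives the vertex event. The interval of the group at $y_s$ contains $p_s$, which gives the two forms of the site event. ∎

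## 5 Wavefront operations

The sweep uses four operations.

* **Cross**$(s,t,q)$: given sites $s,t$ and a point $q$ with $d(t,q)\le d(s,q)$, return the point $\pi(s,q)\cap b(s,t)$.
* **Locate**$(s)$: find the place in the wavefront of the site event of $s$.
* **Ends**$(t,u)$: return the two ends of $b(t,u)$.
* **Meet**$(t,s,u)$: return the interior point equidistant from three sites, if there is one.

### 5.1 Cross operation

**Lemma 6.** *Cross takes $O(\log n)$ time.*

*Proof.* The function $g(y)=d(t,y)-d(s,y)$ does not increase along $\pi(s,q)$. We want the first point $y^*$ with $g\le0$. Compute the junctions $s',t',q'$. If $g(s')\le0$, then $y^*$ is the midpoint of $\pi(s,t)$, and one binary search finds it. Otherwise $g(s')>0\ge g(q)=g(q')$, so $\Delta$ exists and $y^*$ lies on its side $C=\pi(s',q')$.

We run two binary searches together. The first locates $y^*$ among the points where the rays of $t$ hit $C$. The second looks for the edge $f^*$ of $C$ with $g>0$ at its start and $g\le0$ at its end.

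Let the current ray start at $a$ and hit $C$ at the unknown point $z$, and let $f$ be the current edge. We show how to establish, in constant time, one of the four statements
$$g(z)>0,\qquad g(z)\le0,\qquad g>0\text{ on all of }f,\qquad g\le0\text{ on all of }f.\tag{4}$$

Let $w$ be the intersection of the line of the ray with the line of $f$. By (T2), $C$ is strictly monotone in the direction normal to the ray. So $w$ exists, and $z$ lies on, after or before $f$ exactly as $w$ does on the line of $f$.

*Case 1: $z$ lies on $f$.* Then $z=w$, and we evaluate $g(z)=d(t,a)+|az|-d(s,z)$.

*Case 2: $z$ lies after $f$.* Let $y$ be the end of $f$, let $v$ be the unit direction of the ray, and put $\lambda(x)=d(t,a)+\langle x-a,v\rangle$. The part of the ray's chord behind $a$ joins the two sides at $t'$, so $\pi(t,y)$ meets it at some point $k$. There $d(t,k)\ge d(t,a)-|ak|=\lambda(k)$. Since $\lambda$ is 1-Lipschitz,
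$$d(t,y)\ \ge\ \lambda(y)\ \ge\ \lambda(z)-d(y,z)\ =\ d(t,z)-d(y,z).$$
Subtract $d(s,y)=d(s,z)-d(y,z)$. The computable number $\mu=\lambda(y)-d(s,y)$ then satisfies $g(y)\ge\mu\ge g(z)$.

*Case 3: $z$ lies before $f$.* Let $y$ be the start of $f$. Let $x=w$ if $w$ lies on the ray, and $x=a$ otherwise. By (T2), $\pi(t',z)$ is strictly monotone in the direction normal to $f$ and meets the chord of $f$ at one point $k$. Either $k$ lies on $az$ and $k=w=x$, or $k$ precedes $a$ and $x=a$. In both cases $k,x,z$ occur in this order on $\pi(t,z)$.

The function $\psi(b)=d(t,b)+|by|$ does not decrease as $b$ moves along that path. Since the segment $ky$ lies in $P$,
$$d(t,y)\ \le\ \psi(k)\ \le\ \psi(x)\ \le\ \psi(z)\ \le\ d(t,z)+d(z,y).$$
Subtract $d(s,y)=d(s,z)+d(z,y)$. The computable number $\mu=\psi(x)-d(s,y)$ then satisfies $g(z)\ge\mu\ge g(y)$.

In Cases 2 and 3, if $\mu>0$ then $g>0$ at the earlier of $y,z$. If $\mu\le0$ then $g\le0$ at the later one. Since $g$ is monotone, either conclusion gives a statement of (4).

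The first two statements of (4) advance the ray search. The last two advance the edge search and never discard $f^*$. So the ray search ends after $O(\log n)$ rounds. By (T1), it yields a piece of $C$ with a common anchor $a^*$, such that $g>0$ at the start of the piece and $g\le0$ at its end.

The function $d(t,a^*)+|a^*y|-d(s,y)$ agrees with $g$ on this piece and does not increase anywhere along $C$. Hence $y^*$ is its first zero. One more binary search finds the edge containing $y^*$, and we solve for $y^*$ on that edge. ∎

### 5.2 Locate operation

**Lemma 7.** *If the consecutive pairs of the wavefront are stored in a balanced search tree, Locate takes $O(\log m\log n)$ time.*

*Proof.* By Lemma 5, it suffices to compare $p_s$ with $O(\log m)$ intervals $J_{tu}(r_s)$, where $t$ and $u$ are older than $s$. Lemma 4 gives the following rule.

* If $u$ is younger than $t$ and $p_s\ge p_u$, then $p_s$ is after the interval.
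* If $t$ is younger than $u$ and $p_s\le p_t$, then $p_s$ is before the interval.
* Otherwise, $p_s$ is before, in or after the interval according as $h_t(p_s,r_s)$ is greater than, equal to or less than $h_u(p_s,r_s)$.

The point $y=\mathrm{Cross}(s,t,o)$ lies on $\pi(o,s)\subset\pi(o,p_s)$ and satisfies $F_t(y)=F_s(y)=r_s$. Hence $h_t(p_s,r_s)=d(o,y)$, and likewise for $u$. Each comparison therefore takes $O(\log n)$ time. ∎

### 5.3 Ends and Meet operations

Both operations rest on the same search along the boundary.

**Lemma 8.** *Let $s$ be a site. Let $\varphi$ be a continuous function on an interval of $\partial P$ that has strictly opposite signs at the ends and can be evaluated in $O(\log n)$ time. In $O(\log^2 n)$ time we can find either a zero of $\varphi$, or a subinterval within one polygon edge that has strictly opposite signs at its ends, together with a common anchor of its points with respect to $s$.*

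*Proof.* We keep opposite signs at the ends and stop if we hit a zero. A binary search over the polygon vertices reduces the interval to a segment $pp'$ of one edge. If the junctions of $s,p,p'$ coincide, that junction is a common anchor. Otherwise we search over the points where the rays of $s$ hit $pp'$ and apply (T1). In total there are $O(\log n)$ evaluations. ∎

**Lemma 9.** *Ends and Meet take $O(\log^2 n)$ time.*

*Proof.* For Ends, let $t$ be older than $u$, and put $\varphi(p)=d(t,p)-d(u,p)$. Then $\varphi(o)<0$. Also $\varphi(p_u)>0$, because
$$d(t,p_u)\ge d(o,p_u)-r_t>d(o,p_u)-r_u=d(u,p_u).$$
So one end of the bisector lies on each side of $p_u$. On each side, apply Lemma 8 with $t$ and then with $u$. With both anchors known, $\varphi=0$ is an equation of constant size.

For Meet, let $I$ be the part of $\partial P$ between the ends of $b(s,t)$ on the side of $t$. For $p\in I$, put
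$$x(p)=\mathrm{Cross}(s,t,p),\qquad\varphi(p)=d(u,x(p))-d(s,x(p)).$$
By (F1) and (F2), $x(p)$ is continuous, and $x(p)=p$ at the ends of $I$. By (F3) and transversality, an interior equidistant point $c$ exists if and only if $\varphi$ has strictly opposite signs at those ends.

If so, apply Lemma 8 with $s$. A zero of $\varphi$ gives $c$ directly. Otherwise we obtain a subinterval with a common anchor $a_s$, and $c=x(p)$ for some $p$ in it. The point $c$ is not on $\pi(s,a_s)$, since then $\varphi$ would vanish on the whole subinterval. So $a_s\ne c$ is an anchor of $c$. Permuting the sites gives anchors $a_t$ and $a_u$ as well.

Now $c$ and $R=d(s,c)$ solve
$$|a_ic|^2=(R-d(i,a_i))^2,\qquad i\in\{s,t,u\}.$$
Taking differences leaves two linear equations and one quadratic. At the wanted solution, the gradients of the three original equations are nonzero multiples of the vectors $(e_i(c),-1)$. These are independent, since the $e_i(c)$ are not collinear. So the linear equations define a line on which the quadratic does not vanish identically. There are at most two solutions, and (A1) tells us which is $c$. ∎

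## 6 Diagram construction

### 6.1 Construction of the Voronoi vertices

Compute all $r_s$ and $p_s$ by (A1). Start with the wavefront $(s_1)$ and a priority queue holding every other site $s$ with key $r_s$.

Whenever pairs $(t,s)$ and $(s,u)$ with $t\ne u$ become neighbors, compute $c=\mathrm{Meet}(t,s,u)$. Call $c$ their *potential vertex* if it exists, $F_s(c)$ exceeds the current time, and $c$ lies on both $B_{ts}$ and $B_{su}$. By Lemma 2 and its proof, the last condition says that $F_s$ has positive derivative at $c$ along both oriented bisectors. We test this with the gradients $e_o,e_t,e_s,e_u$ at $c$.

A potential vertex enters the queue with key $F_s(c)$. It is removed if its pairs stop being neighbors.

Process the queue by increasing key, taking a site first in case of a tie.

1. For a site $s$, call Locate and update the wavefront as in Lemma 5. Record $y_s=\mathrm{Cross}(s,t,o)$, where $t$ is a neighbor of the new entry.
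2. For the potential vertex $c$ of $(t,s)$ and $(s,u)$, replace these pairs by $(t,u)$ and record $c$.

When the queue is empty, call Ends for each remaining pair to find the end of its track.

**Theorem 10.** *The sweep finds all Voronoi vertices, and the ends and the two sites of every Voronoi edge, in $O(m\log n\,(\log m+\log n))$ time.*

*Proof.* We show by induction that the stored list is the wavefront. Suppose this holds just before time $r$.

A potential vertex with key $r$ is the common tip of its two pairs at time $r$, so it gives a vertex event of Lemma 5. Conversely, the two pairs of a vertex event at time $r$ became neighbors earlier, and their common tip entered the queue then. A site event at time $r$ is handled first, so Locate sees the list it requires. Potential vertices created at time $r$ have larger keys. The algorithm therefore makes exactly the changes of Lemma 5.

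Every point of a Voronoi edge is at some time the tip of an active pair. Each pair traces its track from the point recorded at its insertion to the point recorded at its deletion, or to the end of the track if it is never deleted. Joining the two traces that start at each update $t\to t,s,t$ gives the Voronoi edges. The events give their incidences, and the final list gives the order of their ends on $\partial P$.

There is at most one event per site and one per Voronoi vertex, so there are $O(m)$ events. Each uses $O(1)$ operations of Section 5 and $O(1)$ updates of the tree and the queue. There are also $O(m)$ final calls to Ends. Lemmas 6, 7 and 9 give the bound. ∎

### 6.2 Construction of $\mathrm{Vor}^*_P(S)$

This step uses the ideas of [14] for the edges and of [12] for the subcells.

**Theorem 11.** *From the output of the sweep, $\mathrm{Vor}^*_P(S)$ can be built in $O(n+m\log n)$ time.*

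*Proof.* Take a Voronoi edge with ends $x,x'$ and sites $t,u$. Its *funnel* for $t$ consists of the parts of $\pi(t,x)$ and $\pi(t,x')$ after their junction. The funnel and the edge enclose a region with no point of $\partial P$ in its interior.

Shortest paths from $t$ do not cross each other. So those that end on the edge pass through the junction, and afterwards they stay in this region and turn only at funnel vertices. As in (T1), the rays from the inner funnel vertices cut the edge, in order, into pieces with a common anchor. The same holds for $u$.

List both funnels by (A1) and walk from $x$ to $x'$. The two current anchors determine the current straight or hyperbolic arc. It ends where it first meets the next ray of either funnel, or at $x'$. So the edge takes $O(\log n)$ time plus constant time per ray.

Each ray is the SPM edge of a polygon vertex inside the one cell containing that vertex, and it ends on one Voronoi edge. Hence there are at most $n$ rays altogether. All Voronoi edges, and with them all cell boundaries, are drawn in $O(n+m\log n)$ time.

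Finally, consider a cell $V(s)$. Each hyperbolic arc of its boundary spans a *sector*, the union of the segments from its anchor to its points. Replace the arc by a polygonal path with the same ends and $O(1)$ segments inside the sector. Use chords if the arc bends around the anchor, and tangents if it bends away.

The sectors have disjoint interiors, so this gives a simple polygon $Q_s\subset V(s)$. We have removed only final portions of shortest paths from $s$, and no part of an SPM edge. Thus $Q_s$ contains $\pi(s,x)$ for each of its points $x$, and the SPM from $s$ in $Q_s$ has exactly the edges that cut $V(s)$ into subcells. The polygons $Q_s$ have total size $O(n+m)$, so (A2) computes all these edges in $O(n+m)$ time. ∎
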